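\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\operatorname{Av}}
\def\half{\tfrac{1}{2}}
\def\sumstar{\sideset{}{^*}\sum}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Unweighted central limit theorem over function fields]{Simultaneous non-vanishing of Dirichlet $L$--functions over function fields: Unweighted central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We twist $k$ Dirichlet $L$--functions over $\F_q[T]$ by the primitive characters modulo a prime of large degree. With no hypothesis and no weight, we show that the logarithms of the $k$ central values are distributed as independent complex Gaussians, up to an error $O(kq^{-1/5})$. The joint Keating--Snaith conjecture therefore holds for every $k$ when the degree and $q$ tend to infinity, however slowly $q$ grows. We also show that the $k$ central values can simultaneously be made extremely large, or nonzero and extremely small.
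\end{abstract}

\maketitle

\section{Introduction}

The first question about the central value of a Dirichlet $L$--function is whether it is zero. Conjecturally it never is. Balasubramanian and Murty \cite{BM} proved non-vanishing for a positive proportion of the characters to a large prime modulus, and Iwaniec and Sarnak \cite{IS} obtained the proportion $1/3$. It is harder to make several twists $L(1/2,\chi\chi_j)$ nonzero at once. Zacharias \cite{Z} obtained a positive proportion for three twists, and Bui, Florea and Milinovich \cite{BFM1} did so for four, under the Generalized Riemann Hypothesis (GRH).

The second question is how large the central value is. In analogy with Selberg's theorem \cite{Se} for the zeta-function, Keating and Snaith \cite{KS} predicted that its logarithm is Gaussian, and distinct twists are expected to be independent. This prediction is stronger than non-vanishing for almost all characters, since it also says that zeros rarely come very close to the central point. Hough \cite{H} proved one-sided versions in certain families, and obtained the full law under hypotheses on low-lying zeros. Radziwi\l\l\ and Soundararajan \cite{RS} showed how an estimate for the one-level density captures a corresponding fraction of the Gaussian mass; see also \cite{LS}.

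Bui, Evans, Lester and Pratt \cite{BELP} avoided the central zeros by inserting a weight that vanishes with the $L$--value. In this way Bui, Florea and Milinovich \cite{BFM2} proved a joint central limit theorem for four twists. Their theorem assumes GRH, concerns a complex measure, and stops at four because it rests on a fourth moment.

In this paper, we consider the conjecture itself over $\F_q[T]$, for the counting measure and for any number of twists. Two regimes have been studied in this setting. If $q\to\infty$ before the degree does, then Deligne's equidistribution theorem reduces such questions to random matrices; see Katz \cite{K} and Kowalski and Nikeghbali \cite{KN}. If $q$ is fixed and the degree grows, which is the analogue of the problem over $\mathbb Z$, then Darbar and Lumley \cite{DL} have a one-sided theorem for quadratic characters, and a two-sided one under an assumption on the zeros. See \cite{CDL} for shifted values, and \cite{KPS} for recent progress on non-vanishing. Our result is two-sided and uniform in both parameters.

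Let $Q\in\F_q[T]$ be monic and irreducible of degree $n$. Let $\chi_1,\ldots,\chi_k$ be distinct primitive Dirichlet characters whose conductors $D_j$ are square-free and satisfy
\[
\deg D_j\le n/10 .
\]
The $D_j$ need not be co-prime, and one of the $\chi_j$ may be trivial. Let $\mu$ be the uniform probability measure on the primitive characters modulo $Q$. When $L(1/2,\psi)\ne0$ we define $\log L(1/2,\psi)$ by continuity along the real axis from $+\infty$. If $\prod_jL(1/2,\chi\chi_j)\neq0$, put
\[
\mathcal L(\chi)=\frac{1}{\sqrt{\frac12\log n}}\Big(\log L(\half,\chi\chi_1),\ldots,\log L(\half,\chi\chi_k)\Big)\in\mathbb C^k=\mathbb R^{2k}.
\]
The statement $\mathcal L(\chi)\in U$ always includes the non-vanishing of all $k$ values. A \emph{box} is a product of $2k$ intervals, and
\[
\Phi(U)=\frac1{(2\pi)^k}\int_Ue^{-|x|^2/2}\,dx.
\]

\begin{theorem}\label{thm:clt}
There is an absolute constant $C$ such that, with $\delta=Ckq^{-1/5}$, every box $U$ satisfies
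\[
(1-\delta)\Phi(U)-\mathcal E\le\mu\big(\{\chi:\mathcal L(\chi)\in U\}\big)\le\Phi(U)+\delta+\mathcal E,
\]
where, for $n\ge3$ and uniformly in $q$, $Q$, $U$ and the $\chi_j$,
\[
\mathcal E\ll_k\frac{(\log\log n)^2}{\sqrt{\log n}} .
\]
\end{theorem}

\begin{corollary}\label{cor:clt}
Fix $k\ge1$.
\begin{enumerate}
\item If $n\to\infty$ and $q\to\infty$, at any relative rate, then $\mu(\{\chi:\mathcal L(\chi)\in U\})\to\Phi(U)$ for every box $U$.
\item Fix $c>0$ and signs $\epsilon_j=\pm1$, and let $\rho=(2\pi)^{-1/2}\int_{c\sqrt2}^\infty e^{-x^2/2}dx$. As $n\to\infty$, the proportion of $\chi$ such that
\[
L(\half,\chi\chi_j)\ne0,\qquad |L(\half,\chi\chi_j)|^{\epsilon_j}>\exp\big(c\sqrt{\log n}\big)\qquad(j=1,\ldots,k)
\]
is at least $(1-\delta)\rho^k-o(1)$. It tends to $\rho^k$ if also $q\to\infty$.
\end{enumerate}
\end{corollary}

The same method reaches far beyond the Gaussian range.

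\begin{theorem}\label{thm:extreme}
Suppose that $\delta\le1$ and that $n$ is large in terms of $k$. Let $z\in\mathbb C^k$ satisfy
\[
|z|\le10^{-4}\sqrt{\frac{n\log q}{\log (qn)}} .
\]
Then there are at least $q^{0.99n}$ primitive characters $\chi$ modulo $Q$ for which all $k$ central values are nonzero and
\[
\log L(\half,\chi\chi_j)=z_j+O_k\big(\sqrt{\log n}\big)\qquad(j=1,\ldots,k).
\]
\end{theorem}

For fixed $q$ this range is of order $\sqrt{\log|Q|/\log\log|Q|}$, where $|Q|=q^n$. That is the size produced by Soundararajan's resonance method \cite{So} for one $L$--function, and by Heap and Li \cite{HL} for two $L$--functions on the critical line.

These results fall short of the original conjecture in two respects. They say nothing over $\mathbb Z$. Also, for fixed $q$ they leave a proportion $\delta$ of the characters undetermined, and so they are empty once $k$ exceeds a multiple of $q^{1/5}$.

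The deep input is Sawin's estimate \cite{Sa} for primes in square-free progressions. Sawin used it to compute the one-level density with a support that grows with $q$, and hence to obtain a proportion of non-vanishing that tends to $1$ with $q$. The idea of passing from the one-level density to the size of central values is that of \cite{RS}. Our contribution is to combine the two, jointly in the twists and uniformly in $q$ and the conductors. We use a non-negative count $Z(\chi)$ of the zeros of all $k$ twists near the central point. We show that its mean is small, and that it stays small after conditioning on the primes of small degree. Since $Z$ is a sum over $j$, whereas the weight of \cite{BFM2} is a product, no moment of a product of $L$--functions is needed.

Section \ref{sec:lemmas} contains the preliminary lemmas and the key proposition. In Section \ref{sec:reduction} we remove the primes of large degree and pass to a random model, which we study in Section \ref{sec:model}. The proposition is proved in Section \ref{sec:prop}, Theorem \ref{thm:clt} in Section \ref{sec:thm}, and the remaining results in Section \ref{sec:cor}.

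\section{Lemmas and key proposition}\label{sec:lemmas}

Implied constants depend at most on $k$, and $n$ is large in terms of $k$. The letters $f,g$ denote monic polynomials, $p$ denotes a monic irreducible, and $|f|=q^{\deg f}$. We write $\Av$ for the average with respect to $\mu$, $e(x)=e^{2\pi ix}$, and $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$.

Let $\psi=\chi\chi_j$ with $\chi\ne\chi_0$, so that $\psi$ is primitive modulo $QD_j$. By Weil's theorem (see \cite{R}),
\[
L(s,\psi)=(1-q^{-s})^{\lambda}\prod_{i=1}^{N}\big(1-e(\theta_i(\psi))q^{1/2-s}\big),
\]
where the $\theta_i$ are real, $\lambda\in\{0,1\}$ and $N=\deg(QD_j)-1-\lambda$. Hence
\begin{equation}\label{explicit}
a_m(\psi):=q^{-m/2}\sum_{\deg f=m}\Lambda(f)\psi(f)=-\sum_{i=1}^Ne(m\theta_i)-\lambda q^{-m/2}.
\end{equation}
In particular $|a_m(\psi)|\le 2n$. The proper prime powers contribute at most $2$ to $a_m(\psi)$.

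For any non-principal character $\xi$ to a modulus of degree at most $2n$, Weil's theorem gives
\begin{equation}\label{weil}
\sum_{\deg p=d}\frac{\xi(p)}{|p|}\ll\frac{\min(1,nq^{-d/2})}{d},
\end{equation}
and the sum of the right-hand side over all $d\ge1$ is $\ll\log\log n$. At most $n/d$ primes of degree $d$ divide $D_j$. So \eqref{weil} and the prime polynomial theorem yield
\begin{equation}\label{orth}
\sum_{\deg p=d}\frac{\chi_j(p)\overline{\chi_l}(p)}{|p|}=\frac1d\Big(\mathbf 1_{j=l}+O\big(\min(1,nq^{-d/2})\big)\Big).
\end{equation}

Let the $X(p)$ be independent and uniform on the unit circle, and extend $X$ completely multiplicatively. For $\deg f,\deg g<n$ we have
\begin{equation}\label{model}
\frac1{\varphi(Q)}\sum_{\chi\pmod Q}\chi(f)\overline\chi(g)=\mathbf 1_{f=g}=\E\big(X(f)\overline{X(g)}\big).
\end{equation}

\begin{lemma}\label{moments}
Let $c_p$ be supported on $\deg p\le M$, let $V=\sum|c_p|^2$ and let $r\in\mathbb N$. Then $\E|\sum c_pX(p)|^{2r}\le r!V^r$. If $rM<n$, then
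\[
\Av\Big|\sum_p c_p\chi(p)\Big|^{2r}\le2\,r!V^r,\qquad \mu\Big(\Big\{\chi:\Big|\sum_p c_p\chi(p)\Big|>\sqrt{3rV}\Big\}\Big)\le 2\cdot3^{-r}.
\]
\end{lemma}
\begin{proof}
A product of $r$ primes has at most $r!$ orderings, so the first bound follows by expanding and applying the Cauchy--Schwarz inequality. The second follows from \eqref{model}, and the third from Markov's inequality.
\end{proof}

The next lemma is a form of Selberg's approximation. Let $w(x)$ equal $1$ on $[0,1]$, $2-x$ on $[1,2]$, and $0$ for $x\ge2$.

\begin{lemma}\label{approx}
Let $1\le M\le n$ be an integer and let $0<\eta\le1/M$. There are numbers $0\le b_d\le d/M$, depending only on $M$, with the following property. If $\psi=\chi\chi_j$, $\chi^2\ne\chi_0$, and $\|\theta_i(\psi)\|\ge\eta$ for all $i$, then
\[
\log L(\half,\psi)=\sum_p\frac{\psi(p)}{\sqrt{|p|}}w\Big(\frac{\deg p}M\Big)+O\bigg(\Big(\frac nM+|S_M(\psi)|\Big)\log\frac2{M\eta}+\log\log n\bigg),
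\]
where $S_M(\psi)=\sum_{\deg p<M}b_{\deg p}\,\psi(p)|p|^{-1/2}$.
\end{lemma}
\begin{proof}
Put $v_m=(1-w(m/M))/m$ and $h(\theta)=\sum_{m\ge1} v_me(m\theta)$. By \eqref{explicit} and Abel's theorem,
\[
\log L(\half,\psi)=\sum_{m\ge1}\frac{a_m(\psi)}mw\Big(\frac mM\Big)-\sum_ih(\theta_i)+O(1).
\]
In the first sum the primes give the stated main term. Their squares give $O(\log\log n)$, by \eqref{weil} applied to $\psi^2$, and the higher powers give $O(1)$.

The sequence $v_m$ equals $0$ for $m\le M$, $1/M-1/m$ for $M\le m\le2M$, and $1/m$ afterwards. The absolute values of its second differences sum to $O(M^{-2})$, so $h(\theta)\ll(M\|\theta\|)^{-2}$. If $\|\theta\|\le1/M$, we estimate the terms $m\le2/\|\theta\|$ trivially and the others by partial summation, and get $h(\theta)\ll\log(2/(M\|\theta\|))$. On the other hand,
\[
K(\theta):=\Big|\frac1M\sum_{0\le m<M}e^{-m/M}e(m\theta)\Big|^2\ge\frac{(1-1/e)^2}{M^2|1-e^{-1/M}e(\theta)|^2}\gg\frac1{1+M^2\|\theta\|^2}.
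\]
Thus $h(\theta_i)\ll K(\theta_i)\log(2/(M\eta))$. The Fourier coefficients $\widehat K(m)$ lie in $[0,1/M]$ and vanish for $|m|\ge M$. Taking $b_d=d\widehat K(d)$, we find from \eqref{explicit} that $\sum_iK(\theta_i)\ll n/M+|S_M(\psi)|$.
\end{proof}

We now define the count of low-lying zeros. Let $C_0$ be the constant in Theorem \ref{sawin} below, and take $C=8C_0$. Theorem \ref{thm:clt} is trivial if $\delta>1$, so we assume from now on that $\delta\le1$. Put
\[
B=\min\big(q^{1/5}/C_0,\ \log n\big)\ge8k,\qquad H=\lfloor Bn\rfloor,
\]
and
\[
Z(\chi)=2\sum_{j=1}^k\sum_iG\big(\theta_i(\chi\chi_j)\big),\qquad G(\theta)=\Big(\frac{\sin\pi H\theta}{H\sin\pi\theta}\Big)^2.
\]
Then $Z\ge0$. Since $G(\theta)\ge1/2$ for $\|\theta\|\le1/(4H)$,
\begin{equation}\label{gap}
Z(\chi)<1\quad\Longrightarrow\quad\|\theta_i(\chi\chi_j)\|>\frac1{4H}\ \text{ for all } i,j.
\end{equation}
The Fourier expansion of $G$ and \eqref{explicit} give
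\begin{equation}\label{Z}
Z(\chi)=\kappa-\frac4H\Re\sum_{j=1}^k\sum_{1\le m<H}\Big(1-\frac mH\Big)a_m(\chi\chi_j)+O\Big(\frac1n\Big),
\end{equation}
where
\begin{equation}\label{kappa}
\kappa=\frac2H\sum_{j=1}^k\deg(QD_j)\le\frac{3k}B\le\min\Big(\frac38,\ \delta+\frac{3k}{\log n}\Big).
\end{equation}

Finally, let $M_0=\lfloor n/(\log n)^4\rfloor$, and for $u\in\mathbb C^k$ let
\[
P(\psi)=\sum_{\deg p\le M_0}\frac{\psi(p)}{\sqrt{|p|}},\qquad Y_u(\chi)=\Re\sum_{j=1}^k\overline{u_j}P(\chi\chi_j).
\]

\begin{proposition}\label{mainprop}
Uniformly for $|u|\le k^{-1/2}$ we have
\begin{align*}
\Av\big(e^{iY_u}\big)&=\exp\Big(-\frac{|u|^2}4\log n\Big)+O\Big(\frac{\log\log n}{\log n}\Big),\\
\Av\big(Ze^{iY_u}\big)&=\kappa\exp\Big(-\frac{|u|^2}4\log n\Big)+O\Big(\frac{\log\log n}{\log n}\Big).
\end{align*}
\end{proposition}

\section{Reduction to a random model}\label{sec:reduction}

We use Sawin's bound for the von Mangoldt function \cite[Section 1]{Sa}, with its explicit combinatorial factor replaced by a cruder one.

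\begin{theorem}[Sawin]\label{sawin}
There is an absolute constant $C_0\ge1$ such that, for every $q$, every square-free $g\in\F_q[T]$ of degree $d\ge2$, every invertible class $a$ modulo $g$ and every $m\ge d$,
\[
\bigg|\sum_{\substack{\deg f=m\\ f\equiv a\pmod g}}\Lambda(f)-\frac1{\varphi(g)}\sum_{\substack{\deg f=m\\(f,g)=1}}\Lambda(f)\bigg|\le m^{C_0}\Big(\frac{C_0m}d\Big)^{2d}q^{(m-d+1)/2}.
\]
\end{theorem}

This theorem enters only through the next lemma. The shape of the combinatorial factor affects only the size of $\delta$: any factor $e^{O(m)}$ would allow $B\asymp\min(\log q,\log n)$, and so give our results with $\delta\ll k/\log q$.

\begin{lemma}\label{long}
Let $A(\chi)=\sum_{f,g}\alpha(f,g)\chi(f)\overline\chi(g)$ be a finite sum with $(fg,Q)=1$. For $1\le m<H$ and $1\le j\le k$,
\[
\big|\Av\big(a_m(\chi\chi_j)A(\chi)\big)\big|\le4m^{C_0}\big(q^{-m/2}+q^{-n/200}\big)\sum_{f,g}|\alpha(f,g)|.
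\]
\end{lemma}
\begin{proof}
It suffices to treat $A(\chi)=\overline\chi(b)$ with $b$ invertible modulo $Q$. Let
\[
\Psi(b)=\sum_{\substack{\deg f=m\\f\equiv b\pmod Q}}\Lambda(f)\chi_j(f),
\]
and let $\Psi_0$ be the mean of $\Psi$ over the invertible classes. By orthogonality,
\[
\Av\big(a_m(\chi\chi_j)\overline\chi(b)\big)=\frac{q^n-1}{q^n-2}\,q^{-m/2}\big(\Psi(b)-\Psi_0\big).
\]
Put $d=\deg(QD_j)\le1.1n$. If $m<d$, the trivial bound $|\Psi(b)|\le m\max(1,q^{m-n})$ is enough, because $m/2-n\le-0.45n$.

If $m\ge d$, we split $\Psi(b)$ into the invertible classes modulo $QD_j$ above $b$. There are at most $q^{d-n}$ of these, and $\chi_j$ is constant on each. We apply Theorem \ref{sawin} to every class. The total main term does not depend on $b$, so it cancels in $\Psi(b)-\Psi_0$. As $C_0m/d\le C_0B\le q^{1/5}$, we obtain
\[
q^{-m/2}|\Psi(b)-\Psi_0|\le2m^{C_0}q^{(d-n)+2d/5-(d-1)/2}.
\]
The exponent is $0.9d-n+1/2\le-0.01n+1/2\le-n/200$.
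\end{proof}

Write $Y_u(\chi)=\Re\sum_{\deg p\le M_0}c_p\chi(p)$, where $c_p=|p|^{-1/2}\sum_j\overline{u_j}\chi_j(p)$. Let $Y_u(X)$ be the same sum with $X(p)$ in place of $\chi(p)$. For $|u|\le k^{-1/2}$ we have $|c_p|\le|p|^{-1/2}$.

\begin{lemma}\label{reduction}
For $|u|\le k^{-1/2}$ we have
\[
\Av\big(e^{iY_u}\big)=\E\big(e^{iY_u(X)}\big)+O\Big(\frac1n\Big),\qquad \Av\big(Ze^{iY_u}\big)=\kappa\Av\big(e^{iY_u}\big)+O\Big(\frac1{\log n}\Big).
\]
\end{lemma}
\begin{proof}
Let $r=\lfloor(\log n)^2\rfloor$ and $A=\sum_{t<2r}(iY_u)^t/t!$. Since $Y_u$ is real,
\[
|e^{iY_u}-A|\le Y_u^{2r}/(2r)!.
\]
Here $V=\sum|c_p|^2\le\log n+1$. By Lemma \ref{moments} and \eqref{model}, the mean of the right-hand side is at most
\begin{equation}\label{taylor}
2(V/r)^r\ll n^{-10},
\end{equation}
whether we average over primitive characters, over all characters, or over $X$. The function $A$ is a combination of terms $\chi(f)\overline\chi(g)$ with $\deg f,\deg g\le2rM_0<n$. Including $\chi_0$ changes the average of $e^{iY_u}$ by $O(q^{-n})$. So \eqref{model} proves the first assertion.

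For the second we insert \eqref{Z} and split the sum over $m$ at $m_0=n/\log n$. For each $j$ the terms with $m\le m_0$ equal, up to $O(m_0/H)$, the real part of a sum $\sum c_p'\chi(p)$ with
\[
\sum_p|c_p'|^2\ll\sum_{m\le m_0}\frac m{H^2}\ll\frac1{(\log n)^2}.
\]
By Lemma \ref{moments} they contribute $O(1/\log n)$.

The terms with $m>m_0$ sum to $O(n)$ pointwise, so by \eqref{taylor} we may replace $e^{iY_u}$ by $A$ there. Since $\sum|c_p|\le q^{M_0}$, the absolute values of the coefficients of $A$ sum to $O(q^{2rM_0})$. Applying Lemma \ref{long} to $A$ and to $\overline A$, we bound this contribution by
\[
\ll n^{2C_0}q^{2n/(\log n)^2}\big(q^{-n/(2\log n)}+q^{-n/200}\big)\ll\frac1n .\qedhere
\]
\end{proof}

\section{Computations in the random model}\label{sec:model}

\begin{lemma}\label{cf}
For $|u|\le k^{-1/2}$ we have
\[
\E\big(e^{iY_u(X)}\big)=\exp\Big(-\frac{|u|^2}4\big(\log n+O(\log\log n)\big)\Big).
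\]
\end{lemma}
\begin{proof}
For $|c|\le1$ we have $\E e^{i\Re(cX(p))}=J_0(|c|)=\exp(-|c|^2/4+O(|c|^4))$. Also $\sum|c_p|^4\ll|u|^2$, and \eqref{orth} gives
\[
\sum_p|c_p|^2=|u|^2\big(\log M_0+O(\log\log n)\big)=|u|^2\big(\log n+O(\log\log n)\big).
\]
The lemma follows by independence.
\end{proof}

The next lemma supplies the resonator for Theorem \ref{thm:extreme}. We write $\|\cdot\|_2$ and $\|\cdot\|_4$ for the norms of random variables.

\begin{lemma}\label{resonator}
Let $z$ be as in Theorem \ref{thm:extreme}, and let $d=\lceil12\log n/\log q\rceil$. There are numbers $m_p$ supported on $d\le\deg p<2d$, and a polynomial
\[
R(X)=\sum_{\deg f\le n/1000}\gamma(f)X(f),\qquad\sum_f|\gamma(f)|^2=1,
\]
such that
\begin{equation}\label{means}
\sum_p|m_p|^2\le n,\qquad\sum_p\frac{\chi_j(p)m_p}{\sqrt{|p|}}=z_j+O(1)\quad(j=1,\ldots,k),
\end{equation}
and such that every finitely supported sequence $\beta_p$ satisfies
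\begin{equation}\label{variance}
\Big\|R(X)\sum_p\beta_p\big(X(p)-m_p\big)\Big\|_2\le2\Big(\sum_p|\beta_p|^2\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell=\sum_{d\le m<2d}1/m\in[\log2,1]$. For $d\le\deg p<2d$ put
\[
s_p=\frac1{\ell\sqrt{|p|}}\sum_{j=1}^k\overline{z_j}\chi_j(p),
\]
put $s_p=0$ otherwise, and let $S=\sum s_pX(p)$. Since $q^d\ge n^{12}$, we have $|s_p|^2\ll n^{-11}$, and \eqref{orth} gives $V:=\sum|s_p|^2\le2|z|^2$.

Consider the probability measure with density $|e^S|^2/\|e^S\|_2^2$. Under it the $X(p)$ are still independent, with variances at most $1$ and means $m_p=\overline{s_p}+O(|s_p|^3)$. Now \eqref{means} follows from \eqref{orth}. Normalize $\sum|\beta_p|^2=1$ and put $Y=\sum\beta_p(X(p)-m_p)$. Then
\[
\|e^SY\|_2\le\|e^S\|_2,\qquad\|Y\|_4\le2+\sqrt n .
\]

It remains to truncate $e^S$. Let $r=\lfloor n/(2000d)\rfloor$ and $R_0=\sum_{t\le r}S^t/t!$, which involves only degrees up to $n/1000$. As $d\le12\log(qn)/\log q$, the hypothesis on $z$ gives $r\ge8eV$. By Lemma \ref{moments},
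\[
\|e^S-R_0\|_4\le\sum_{t>r}\frac{((2t)!V^{2t})^{1/4}}{t!}\le\sum_{t>r}\Big(\frac{2eV}t\Big)^{t/2}\le2^{-r}.
\]
Since $r\gg n/\log n$, it follows that $\|R_0Y\|_2\le\|e^S\|_2+o(1)$ and $\|R_0\|_2\ge\|e^S\|_2-o(1)$. As $\|e^S\|_2\ge1$, we may take $R=R_0/\|R_0\|_2$.
\end{proof}

\section{Proof of Proposition \ref{mainprop}}\label{sec:prop}

By Lemma \ref{cf} and the mean value theorem,
\[
\E\big(e^{iY_u(X)}\big)-\exp\Big(-\frac{|u|^2}4\log n\Big)\ll|u|^2(\log\log n)\exp\Big(-\frac{|u|^2}8\log n\Big)\ll\frac{\log\log n}{\log n}.
\]
Both statements now follow from Lemma \ref{reduction}, since $\kappa\le1$. \qed

\section{Proof of Theorem \ref{thm:clt} using Proposition \ref{mainprop}}\label{sec:thm}

Put $\sigma=\sqrt{\frac12\log n}$, $y=\log\log n$, and
\[
\mathcal P(\chi)=\sigma^{-1}\big(P(\chi\chi_1),\ldots,P(\chi\chi_k)\big),\qquad\mathcal K=[-y,y]^{2k}.
\]

\begin{lemma}\label{boxes}
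Every box $U$ satisfies $\Av(\mathbf 1_U(\mathcal P))=\Phi(U)+O(1/\sigma)$. Every box $U\subset\mathcal K$ also satisfies
\[
\Av\big(Z\,\mathbf 1_U(\mathcal P)\big)\le\kappa\Phi(U)+O(1/\sigma).
\]
\end{lemma}
\begin{proof}
Let $\Delta=\sigma/(9k)$. For an interval $I\subset[-y,y]$, the Beurling--Selberg majorant (see \cite{V}) is a function $W_I\ge\mathbf 1_I$ with $\int(W_I-\mathbf 1_I)=1/\Delta$ and with $\widehat{W_I}$ supported in $[-\Delta,\Delta]$. Hence
\[
|\widehat{W_I}(\xi)|\le\min(2y,1/|\xi|)+1/\Delta,\qquad\int|\widehat{W_I}|\ll y .
\]
For a box $U\subset\mathcal K$, let $W$ be the product of the majorants of its sides. Then $W\ge\mathbf 1_U$, $\int W\,d\Phi=\Phi(U)+O(1/\sigma)$, and
\[
W(\mathcal P(\chi))=\int_{\mathbb R^{2k}}\widehat W(\xi)\exp\big(iY_{2\pi\xi/\sigma}(\chi)\big)\,d\xi .
\]
On the support of $\widehat W$ we have $|2\pi\xi/\sigma|\le k^{-1/2}$, so Proposition \ref{mainprop} applies. Its error terms contribute $O(y^{2k+1}/\log n)=O(1/\sigma)$. Since $Z\ge0$, this proves the second assertion. It also proves that
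\begin{equation}\label{upper}
\Av\big(\mathbf 1_U(\mathcal P)\big)\le\Phi(U)+O(1/\sigma)\qquad(U\subset\mathcal K).
\end{equation}

By Lemma \ref{moments} with $r=\lceil y\rceil$, the event $\mathcal P\notin\mathcal K$ has measure $O(1/\log n)$. The same bound holds for $1-\Phi(\mathcal K)$. The complement in $\mathcal K$ of a box is a disjoint union of at most $9^k$ boxes. Applying \eqref{upper} to these gives the matching lower bound. A general box is treated by intersecting it with $\mathcal K$.
\end{proof}

We next compare $\mathcal L$ with $\mathcal P$. Let $M=\lfloor n/(3y)\rfloor$ and $r=\lceil y\rceil$, so that $2Mr<n$. For each $j$ we apply Lemma \ref{moments} to the two sums
\[
\sum_{\deg p>M_0}\frac{\chi\chi_j(p)}{\sqrt{|p|}}w\Big(\frac{\deg p}M\Big)\qquad\text{and}\qquad S_M(\chi\chi_j),
\]
for which $V\ll y$ and $V\ll1$ respectively. All these sums are $O(y)$ outside a set $\mathcal X$ of measure $O(1/\log n)$. We add to $\mathcal X$ the quadratic character modulo $Q$, if there is one.

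Suppose that $\chi\notin\mathcal X$ and $Z(\chi)<1$. By \eqref{gap}, all $k$ central values are nonzero, and Lemma \ref{approx} applies with $\eta=1/(4H)$. Since $H\le n\log n$, both $n/M$ and $\log(2/(M\eta))$ are $O(y)$. Therefore
\begin{equation}\label{close}
|\mathcal L(\chi)-\mathcal P(\chi)|<\tau
\end{equation}
for some $\tau\ll y^2/\sigma$ independent of $\chi$.

Given a box $U$, let $U^+$ be obtained by extending each side by $\tau$ at both ends. Let $U^-$ be obtained by shortening each side of $U\cap\mathcal K$ by $\tau$ at both ends; it may be empty. Then $\Phi(U^\pm)=\Phi(U)+O(y^2/\sigma)$. By \eqref{close} and the inequality $\mathbf 1_{Z\ge1}\le Z$,
\[
(1-Z)\mathbf 1_{U^-}(\mathcal P)-\mathbf 1_{\mathcal X}\le\mathbf 1_{\mathcal L\in U}\le\mathbf 1_{U^+}(\mathcal P)+Z+\mathbf 1_{\mathcal X}.
\]
We average this over $\chi$. Proposition \ref{mainprop} at $u=0$ gives $\Av Z=\kappa+O(1/\sigma)$, so Lemma \ref{boxes} shows that
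\[
(1-\kappa)\Phi(U)-O(y^2/\sigma)\le\mu\big(\{\chi:\mathcal L(\chi)\in U\}\big)\le\Phi(U)+\kappa+O(y^2/\sigma).
\]
The theorem follows from \eqref{kappa}. \qed

\section{Proof of Corollary \ref{cor:clt} and Theorem \ref{thm:extreme}}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:clt}}
The bound for $\mathcal E$ is uniform in $q$, and $\delta\to0$ as $q\to\infty$. This proves (1). For (2), apply Theorem \ref{thm:clt} to the box
\[
U=\{x\in\mathbb C^k:\epsilon_j\Re x_j>c\sqrt2\text{ for all }j\},
\]
which has $\Phi(U)=\rho^k$. \qed

\subsection{Proof of Theorem \ref{thm:extreme}}
Take $R$, $d$ and $m_p$ from Lemma \ref{resonator}, and give each character $\chi$ modulo $Q$ the mass $\nu(\chi)=|R(\chi)|^2/\varphi(Q)$. By \eqref{model} this is a probability measure. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mass}
\Big(\sum_f|\gamma(f)|\Big)^2\le2q^{n/1000},\qquad\text{so}\qquad\nu(\chi)\le q^{-0.995n}.
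\end{equation}
If $\beta_p$ is supported on $\deg p\le n/2$, then \eqref{model} and \eqref{variance} give
\begin{equation}\label{nuvar}
\sum_{\chi\pmod Q}\nu(\chi)\Big|\sum_p\beta_p\big(\chi(p)-m_p\big)\Big|^2\le4\sum_p|\beta_p|^2.
\end{equation}
We also note from \eqref{means} and $d\ll\log n$ that
\begin{equation}\label{smallmean}
\sum_p\beta_pm_p\ll\frac{\log n}{\sqrt n}\qquad\text{whenever}\qquad\beta_p\ll\frac{\deg p}{n\sqrt{|p|}}.
\end{equation}

We first bound the $\nu$-mean of $Z$ over the primitive characters, using \eqref{Z}. The terms with $m>n/100$ contribute $O(n^{2C_0}q^{n/1000-n/200})=o(1)$, by Lemma \ref{long} and \eqref{mass}. For the other terms and a given $j$, we have
\[
\bigg|\frac1H\sum_{m\le n/100}\Big(1-\frac mH\Big)a_m(\chi\chi_j)\bigg|\le\Big|\sum_{\deg p\le n/100}\beta_p\chi(p)\Big|+\frac{2n}{100H},
\]
where $|\beta_p|\le\deg p/(H\sqrt{|p|})$, and hence $\sum|\beta_p|^2\le(n/(100H))^2$. By \eqref{nuvar} and \eqref{smallmean}, the $\nu$-mean of the right-hand side is at most $4n/(100H)+o(1)$. Since $B\ge8k$, it follows from \eqref{kappa} that
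\[
\sumstar_{\chi\pmod Q}\nu(\chi)Z(\chi)\le\frac38+\frac{16kn}{100H}+o(1)\le\frac12 .
\]
By Markov's inequality and \eqref{mass}, the characters with $\chi^2\ne\chi_0$ and $Z(\chi)<1$ therefore have $\nu$-measure at least $1/2-o(1)$.

Now take $M=\lfloor n/4\rfloor$. The weight $w(\deg p/M)$ equals $1$ on the support of $m_p$. By \eqref{means}, \eqref{nuvar}, \eqref{smallmean} and Chebyshev's inequality, outside a set of $\nu$-measure at most $1/8$ we have, for every $j$,
\[
\sum_p\frac{\chi\chi_j(p)}{\sqrt{|p|}}w\Big(\frac{\deg p}M\Big)=z_j+O\big(\sqrt{\log n}\big),\qquad S_M(\chi\chi_j)\ll1 .
\]
So all of these conditions hold on a set of $\nu$-measure at least $1/4$. On that set, \eqref{gap} and Lemma \ref{approx} show that the central values are nonzero and that
\[
\log L(\half,\chi\chi_j)=z_j+O\big(\sqrt{\log n}\big)\qquad(j=1,\ldots,k).
\]
By \eqref{mass}, the set contains at least $q^{0.995n}/4\ge q^{0.99n}$ characters. \qed

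\end{document}
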